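\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\begin{document}

\title{Complex Blowup Equivalence of Simply Connected Manifolds\\
with Torsion-Free Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of Mikhalkin, real blowups and blowdowns connect any two closed connected
manifolds of the same dimension. Complex blowups are more rigid, as they preserve the
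fundamental group and the Artin-Mumford invariant. We show that complex blowups and
blowdowns nevertheless connect every closed simply connected stably complex $2n$-manifold
with torsion-free homology to~$\CP^n$. In particular, no diffeomorphism invariant that is
unchanged by smooth complex blowups can detect the irrationality of a smooth complete
intersection of dimension at least two. The proof also shows that every null-homologous
sphere in a simply connected finite complex with torsion-free homology bounds an iterated
blowup of a disk.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

The real blowup of a smooth manifold along a submanifold replaces the latter by the real
projectivization of its normal bundle. The topological form of Nash's conjecture on rational
real algebraic models asserts that every closed connected manifold is obtained from the
sphere by real blowups and blowdowns. It was proved by Akbulut-King~\cite{AK} and
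Benedetti-Marin~\cite{BM} in dimension~3 and by Mikhalkin~\cite{Mikh} in all dimensions;
see~\cite{Kollar} for its algebraic counterparts.

A submanifold with a complex normal bundle can instead be replaced by the complex
projectivization of this bundle. We call a closed manifold \textsf{smoothly rational} if it
is obtained from a sphere by such complex blowups and blowdowns. By the Weak Factorization
Theorem~\cite{AKMW}, every smooth rational complex projective variety is smoothly rational.
In contrast to the real case, there are obstructions. One is the fundamental group. Another
is the torsion subgroup of $H^3(X;\Z)$, which Artin and Mumford~\cite{AM} used to produce
unirational varieties that are not rational. Neither says anything about hypersurfaces of
dimension at least two, and the irrationality of cubic and quartic
threefolds~\cite{CG,IM} was established by other means. This raises the question of whether
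some finer feature of the underlying manifold, such as its cup products, cohomology
operations, Pontryagin classes, or smooth structure, yields a further obstruction.
We answer this question in every dimension. For a closed simply connected stably complex
$2n$-manifold~$M$ with torsion-free homology, we show that
\begin{enumerate}[label=(SR\arabic*),leftmargin=*]
\item $M$ is smoothly rational, and consequently
\item some iterated complex blowup of~$M$ is diffeomorphic to an iterated complex blowup
of~$\CP^n$;
\end{enumerate}
see Theorem~\ref{main_thm} and Corollary~\ref{main_crl}. The $n=2$ case follows from Wall's
stable classification of simply connected 4-manifolds~\cite{Wall4}; we are not aware of a
published treatment of $n\ge3$. The assumption on torsion cannot be replaced by any
connectivity assumption that is independent of the dimension; see Remark~\ref{torsion_rmk}.

As in~\cite{Mikh}, we compare blowups with surgeries. In the complex case, however, a surgery
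can change the equivalence class of a manifold, and a homology class need not be carried by a
submanifold with a complex normal bundle. We show that the equivalence class is preserved if
the surgery sphere has a smoothly rational transverse dual with a suitable normal bundle.
Such duals come from two sources. Those of at most half the dimension are provided by
Theorem~\ref{disk_thm}, which rests on the description by Wilson~\cite{Wilson} and
Ravenel-Wilson~\cite{RW} of the spaces representing complex cobordism. Those of more than
half the dimension are explicit submanifolds of generators of a bordism group.
Kreck's stable diffeomorphism theorem~\cite{Kreck} then completes the argument. This
combination of a surgery principle with a list of bordism generators follows the pattern of
Gromov-Lawson~\cite{GL}.

Section~\ref{thm_sec} recalls the properties of complex blowups and states the results.
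Theorem~\ref{disk_thm} is proved in Section~\ref{disk_sec}. The two surgery principles,
Propositions~\ref{dual_prp} and~\ref{null_prp}, are established in
Section~\ref{surg_sec}. We deduce Theorem~\ref{main_thm} from them in
Section~\ref{bord_sec}.

\section{Smooth rationality}
\label{thm_sec}

All manifolds are smooth. Homology and cohomology have integer coefficients unless stated
otherwise. A manifold is \textsf{stably complex} if its stable tangent bundle admits a
complex structure. We denote the tautological line bundle on a complex projectivization
by~$\gamma$.

\subsection{Complex blowups}
\label{blowup_subs}

A \textsf{center} in a manifold~$X$ is a compact boundaryless submanifold~$Y$ of positive
codimension in the interior of~$X$, together with a complex structure on its normal
bundle~$N$. Extend~$N$ over a neighborhood~$U$ of~$Y$. Choose a section~$s$ of the extension
that vanishes exactly on~$Y$ and whose derivative there is the identity on~$N$.
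The \textsf{blowup} $\pi\colon\Bl_YX\to X$ is obtained by replacing~$U$ with
\begin{equation}\label{Bl_e}
\big\{(x,\ell)\in\bP N\colon s(x)\in\ell\big\}.
\end{equation}
Up to diffeomorphism, it is independent of the choices; see \cite[Section~3.1]{CGZ}
and~\cite{Zinger} for treatments of smooth complex blowups. The exceptional locus
$E=\pi^{-1}(Y)$ has normal bundle~$\gamma$. We denote by $\cO(E)$ the line bundle on $\Bl_YX$
that equals~$\gamma$ over~\eqref{Bl_e} and is trivialized by~$s$ away from~$E$, and by
$\cO(-E)$ its dual. If $N$ has rank~1, then $\Bl_YX=X$ and $E=Y$.

We write $X\sim X'$ if $X$ and $X'$ are related by finitely many blowups, blowdowns, and
diffeomorphisms. Thus, a closed $m$-manifold~$X$ with $m\ge2$ is smoothly rational if
$X\sim S^m$. For example, $\CP^n$ is the blowup of~$S^{2n}$ at a point. We use the following
properties.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]

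\item\label{cx_it} A blowup preserves the fundamental group. A blowup of a stably complex
manifold is stably complex. Indeed, \eqref{Bl_e} is the zero set of a transverse section of
$N/\gamma$, and so $T\Bl_YX-\pi^*TX$ underlies the compactly supported virtual complex
bundle $\gamma^*\otimes(N/\gamma)-N/\gamma$; see also~\cite{DL}.

\item\label{pull_it} If $f\colon Z\to X$ is transverse to~$Y$ and $f^{-1}(Y)$ is a compact
subset of the interior of~$Z$, then $Z\times_X\Bl_YX$ is the blowup of~$Z$ along $f^{-1}(Y)$.
This is immediate from~\eqref{Bl_e}.

\item\label{sum_it} If $X\sim X'$ and $P$ is closed, then $X\times P\sim X'\times P$. If $R$
is smoothly rational and $X$ is connected of the same dimension, then $X\#R\sim X$. The latter
holds because a disk can be isotoped off each center and each exceptional locus.

\item\label{strong_it} If $X\sim X'$, then $X$ and $X'$ have diffeomorphic iterated blowups.
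Indeed, two centers in the same manifold become transverse after an isotopy of one of them.
By~\ref{pull_it}, the fiber product of the two blowups is then a blowup of each. A blowdown
followed by a blowup can thus be replaced by a blowup followed by a blowdown.

\end{enumerate}

\subsection{The main statements}
\label{main_subs}

\begin{thm}\label{main_thm}
Every closed simply connected stably complex manifold of positive even dimension with
torsion-free homology is smoothly rational.
\end{thm}

This applies, for example, to all even-dimensional exotic spheres. Along
with~\ref{strong_it} and the Lefschetz Hyperplane Theorem, it gives the following.

\begin{crl}\label{main_crl}
Any two closed simply connected stably complex $2n$-manifolds with torsion-free homology
have diffeomorphic iterated blowups. In particular, every smooth complete intersection of
complex dimension $n\ge2$ in a projective space has an iterated blowup diffeomorphic to an
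iterated blowup of~$\CP^n$.
\end{crl}

The homotopy-theoretic input for Theorem~\ref{main_thm} is a geometric description of the
kernel of the Hurewicz homomorphism.

\begin{thm}\label{disk_thm}
Let $K$ be a simply connected finite CW complex with torsion-free homology and $k\ge1$.
A map $S^k\to K$ extends over some iterated blowup of the disk~$D^{k+1}$ if and only if it is
null-homologous.
\end{thm}

The complex structures on the normal bundles of the centers in Theorem~\ref{main_thm} are not
required to be compatible with a given almost complex structure. With such a requirement, the
Todd genus would be an invariant. We do not treat this refinement, nor do we classify
manifolds with torsion in homology.

\begin{rmk}\label{torsion_rmk}
A blowup with a center~$Y$ of codimension at least~4 adds the free group $H^1(Y)$ to $H^3$.
Thus, the torsion of $H^3$ is an invariant of~$\sim$. The use of Milnor's operations~$Q_i$ by
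Benoist and Ottem~\cite{BO} gives further invariants. The product $Q=Q_0Q_1\cdots Q_{k-1}$
has excess~$k$; see~\cite{Kraines}. It therefore vanishes on mod~2 classes of degree less
than~$k$, but not on the fundamental class of $K(\Z_2,k)$. It also commutes with the
pushforward~$j_*$ from an exceptional locus, since each~$Q_i$ is a derivation that annihilates
complex Thom classes. As $\pi^*$ is injective and
$$H^k(\Bl_YX;\Z_2)=\pi^*H^k(X;\Z_2)+j_*H^{k-2}(E;\Z_2),$$
the vanishing of~$Q$ on $H^k(X;\Z_2)$ is an invariant of~$\sim$. Take a large finite skeleton
of $K(\Z_2,k)$ and embed it in $\R^{2n+1}$ with $n$ large. The boundary of its regular
neighborhood is stably parallelizable and $(k-1)$-connected, but is not smoothly rational.
\end{rmk}

\section{Blowups and homotopy}
\label{disk_sec}

We call a simply connected countable CW complex \textsf{free} if its homology groups are free
abelian. We call an inclusion $X'\subset X$ \textsf{perfect} if $X$ is obtained from~$X'$ by
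successively attaching cells along null-homologous maps. Two elementary observations are used
below.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]

\item\label{ext_it} If $X'\subset X$ is perfect and $Z$ is simply connected with injective
Hurewicz homomorphisms, then every map $X'\to Z$ extends over~$X$.

\item\label{split_it} A map $X'\to X$ of free complexes that is split injective on homology is
homotopy equivalent to a perfect inclusion. One attaches a cell to~$X'$ for each element of a
basis for $H_*(X,X')$, using the relative Hurewicz theorem.

\end{enumerate}

For a free complex~$Z$, let
$$W(Z)=\Omega^{\infty}(MU\wedge Z).$$
The natural map $Z\to W(Z)$ is split injective on homology. A splitting is given by the
homology suspension followed by the Thom class $MU\to H\Z$. Since the Atiyah-Hirzebruch
spectral sequence for~$Z$ collapses, the $MU$-module $MU\wedge Z$ is a wedge of suspensions
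$\Sigma^dMU$ with $d\ge2$. Thus, $W(Z)$ is a weak product of the spaces
$\Omega^{\infty}\Sigma^dMU$.

Let $X$ be a product of complex projective spaces and circles. We denote by $x_i\in MU^2(X)$
and $t_j\in MU^1(X)$ the standard generators pulled back from the factors and call them the
\textsf{variables}. We denote their images in $H^*(X)$ in the same way. Every element of the
abelian group $[X,W(Z)]$ is uniquely a sum of \textsf{terms}
\begin{equation}\label{term_e}
\alpha\,m \qquad\hbox{with}\quad \alpha\in\pi_{\deg m}\big(W(Z)\big)
\end{equation}
and distinct monomials~$m$ in the variables. Only monomials with $\deg m\ge2$ occur. The next
statement is proved in~\cite{Wilson} and \cite[Section~4]{RW} for the spaces
$\Omega^{\infty}\Sigma^dMU$; see also \cite[Section~17]{BJW}. It passes to their weak products
by the K\"unneth formula.

\begin{thm}[Wilson, Ravenel-Wilson]\label{RW_thm}
If $Z$ is free, then so is $W(Z)$. It is of finite type if $Z$ is finite. The Pontryagin ring
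$H_*(W(Z))$ is generated by the images of the fundamental classes under the maps
$$\alpha\,x_1\cdots x_r\colon \prod_{i=1}^r\CP^{a_i}\lra W(Z)
\quad\hbox{and}\quad
\alpha\,t\,x_1\cdots x_r\colon S^1\times\prod_{i=1}^r\CP^{a_i}\lra W(Z)$$
as in~\eqref{term_e}, with $r,a_1,\ldots,a_r\ge1$.
\end{thm}

\subsection{The Hurewicz kernel: topology}
\label{disktop_subs}

\begin{prp}\label{sat_prp}
For every finite free complex~$K$, there is a sequence $K=K_0\subset K_1\subset\ldots$ with
\begin{equation}\label{move_e}
K_{i+1}=K_i\cup_{L_i\times\CP^1}\big(L_i\times\CP^{b_i}\big)
\end{equation}
for some finite complexes~$L_i$, integers $b_i\ge2$, and maps $L_i\times\CP^1\to K_i$, such
that the union of all~$K_i$ has injective Hurewicz homomorphisms.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{disk_thm}]
The condition is necessary because blowups of a disk are orientable. Conversely, a
null-homologous map $\theta\colon S^k\to K$ extends to a map from~$D^{k+1}$ to some~$K_i$ by
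Proposition~\ref{sat_prp}. It is thus enough to turn an extension $g\colon D\to K_{i+1}$
of~$\theta$ over an iterated blowup~$D$ of the disk into such an extension with values
in~$K_i$.

Let $\Lambda\subset\CP^{b_i}$ be a linear subspace complementary to~$\CP^1$. On the open set
$g^{-1}(K_{i+1}-K_i)$, the map~$g$ has a $\CP^{b_i}$-component. After a compactly supported
perturbation, this component is smooth near the preimage of~$\Lambda$ and transverse
to~$\Lambda$. By~\ref{pull_it}, $g$ then lifts to a map from a blowup of~$D$ to
$$K_i\cup_{L_i\times\CP^1}\big(L_i\times\Bl_{\Lambda}\CP^{b_i}\big).$$
The linear projection from~$\Lambda$ retracts this space onto~$K_i$.
\end{proof}

Let $A$ be an abelian group and $q\ge2$. We say that a class $\kappa\in H^q(W;A)$ on a
space~$W$ \textsf{extends linearly} if, for every product~$L$ of complex projective spaces and
circles, every map $L\times\CP^1\to W$ has an extension $F\colon L\times\CP^q\to W$ such that
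$F^*\kappa$ has degree at most~1 in the generator of $H^2(\CP^q)$.

\begin{proof}[Proof of Proposition~\ref{sat_prp}]
Let $L$ range over the skeleta of products of complex projective spaces and circles, with the
standard cell structures. There are countably many homotopy classes of maps from the spaces
$L\times\CP^1$ to a finite complex. By a diagonal enumeration, we can thus choose a
sequence~\eqref{move_e} with union~$Z$ so that
\begin{equation}\label{sat_e}
\hbox{every map $L\times\CP^1\to Z$ extends over $L\times\CP^b$ for every $b\ge2$.}
\end{equation}
The cellular differential of $L\times\CP^b$ vanishes. Thus, the inclusions
$K_i\subset K_{i+1}$ are perfect and $Z$ is free.

Suppose the Hurewicz homomorphism of~$Z$ has a nonzero kernel in degree~$k$, with $k$ minimal.
Then $k\ge3$. Attach cells of dimensions $k+1,k+2,\ldots$ to kill the successive Hurewicz
kernels. This gives a perfect inclusion $Z\subset Z'$ such that $Z'$ is free and has injective
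Hurewicz homomorphisms. The composition
$$\kappa\colon H_{k+1}(Z')\lra H_{k+1}(Z',Z)\approx\pi_{k+1}(Z',Z)\lra\pi_k(Z)$$
is nonzero, since the first arrow is onto and the image of the last is the Hurewicz kernel.
It vanishes on the image of $H_{k+1}(Z)$ and on the spherical classes. We view~$\kappa$ as an
element of $H^q(Z';\pi_k(Z))$ with $q=k+1$.

The class $\kappa$ extends linearly. To see this, let $f\colon L\times\CP^1\to Z'$ be as in
the definition and $L'$ be the $(k-2)$-skeleton of~$L$. Since $(Z',Z)$ is $k$-connected, we can
assume that $f(L'\times\CP^1)\subset Z$. Extend~$f$ first over $L'\times\CP^q$ with values
in~$Z$, using~\eqref{sat_e}, and then over $L\times\CP^q$, using~\ref{ext_it}. If a class
$y\times[\CP^j]$ has degree $k+1$ and $j\ge2$, then $y$ is supported on~$L'$. The image of this
class thus comes from~$Z$ and is annihilated by~$\kappa$.

By Theorem~\ref{RW_thm}, \ref{split_it}, and~\ref{ext_it}, $Z'$ is a homotopy retract of
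$W=W(Z')$. Let $P$ be the homotopy fiber of a retraction. The addition in~$W$ gives a homotopy
equivalence $Z'\times P\simeq W$. By~\eqref{term_e}, every map $L\times\CP^1\to W$ extends over
$L\times\CP^q$. The same is then true of maps to its retract~$P$. The pullback of~$\kappa$ by
the projection $W\simeq Z'\times P\to Z'$ therefore extends linearly. It is nonzero and
vanishes on the spherical classes. This contradicts Lemma~\ref{alg_lmm} below.
\end{proof}

\subsection{The Hurewicz kernel: algebra}
\label{diskalg_subs}

A cohomology class on $W(Z)$ is an unstable, and usually non-additive, cohomology operation.
We study it through its finite differences on products of projective spaces, as is done
in~\cite{Vishik}.

\begin{lmm}\label{alg_lmm}
Let $Z$ be a free complex and $W=W(Z)$. If $\kappa\in H^q(W;A)$ extends linearly and vanishes
on the image of $\pi_q(W)$ in $H_q(W)$, then $\kappa=0$.
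\end{lmm}

\begin{proof}
Below $X$ denotes a product of copies of $\CP^q$ and~$S^1$, and $X_0\subset X$ the
corresponding product of copies of $\CP^1$ and~$S^1$. We call an element of $[X,W]$ or
$H^*(X;A)$ \textsf{square-free} if none of its monomials is divisible by any~$x_i^2$. The
restriction to~$X_0$ records precisely the square-free part. Extending a map on~$X_0$ one
factor at a time, we obtain the following.
\begin{enumerate}[label=($*$),leftmargin=*]
\item\label{sq_it} Every square-free $f\in[X,W]$ is the square-free part of some $F\in[X,W]$
such that $F^*\kappa$ is square-free.
\end{enumerate}

For a nonempty tuple $g=(g_1,\ldots,g_r)$ of terms $g_i=\alpha_im_i$, define
$$w(g)=\sum_{i=1}^r\deg m_i \qquad\hbox{and}\qquad
\kappa[g]=\sum_{I\subset\{1,\ldots,r\}}(-1)^{r-|I|}\Big(\sum_{i\in I}g_i\Big)^{\!*}\kappa\,.$$
We call $w(g)$ and $r$ the \textsf{weight} and the \textsf{length} of~$g$. By M\"obius
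inversion,
\begin{equation}\label{Mob_e}
(g_1+\ldots+g_r)^*\kappa=\sum_{\emptyset\ne I\subset\{1,\ldots,r\}}
\kappa\big[(g_i)_{i\in I}\big].
\end{equation}
We call $g$ \textsf{split} if no variable is repeated in the product $m_1\cdots m_r$. In this
case, $\kappa[g]$ is divisible by each variable of~$g$, because setting a variable to zero
kills one~$g_i$ and thus~$\kappa[g]$. Every tuple is the pullback of a split tuple of the same
weight and length by a map that identifies some variables. For every tuple~$g$, it follows that
\begin{equation}\label{div_e}
\kappa[g]=m_1\cdots m_r\cdot
\big(\hbox{a polynomial of degree $q-w(g)$ in the variables of $g$}\big).
\end{equation}

Suppose $\kappa\ne0$. By Theorem~\ref{RW_thm} and~\eqref{Mob_e}, $\kappa[g]\ne0$ for some
tuple~$g$ on some~$X$. By~\eqref{div_e}, $w(g)\le q$. Among all such tuples, choose~$g$ of
maximal weight and, subject to this, of minimal length~$r$. We can take~$g$ to be split. We can
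also assume that every~$m_i$ contains an $x$-variable, since $t_1t_2$ is the pullback of
$\pm x$ by a degree~1 map $S^1\times S^1\to\CP^1$. We take~$X$ to have only the variables
of~$g$.

Apply~\ref{sq_it} to $f=g_1+\ldots+g_r$ and expand $F^*\kappa$ by~\eqref{Mob_e}. Consider the
monomials of $F^*\kappa$ that contain every variable. By~\eqref{div_e}, they arise from the
tuples of terms of~$F$ that involve every variable. Any such tuple other than~$g$ has weight
greater than~$w(g)$ and so contributes nothing. Thus, $\kappa[g]$ is square-free.
By~\eqref{div_e}, this means that
$$w(g)=q \qquad\hbox{and}\qquad \kappa[g]=c\,m_1\cdots m_r \quad\hbox{with}\quad c\in A-\{0\}.$$
If $r=1$, the restriction of~$g_1$ to~$X_0$ factors through the collapse of~$X_0$ onto its top
cell~$S^q$. Then $c$ is the value of~$\kappa$ on a spherical class, which is zero.
Thus, $r\ge2$.

Now identify an $x$-variable of~$g_1$ with an $x$-variable of~$g_2$ and call the result~$x$.
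Let $g'$ be the resulting tuple and $\mu$ be the product of all variables other than~$x$. Then,
\begin{equation}\label{xmu_e}
\kappa[g']=\pm c\,x^2\mu\,.
\end{equation}
For $I\subset\{1,\ldots,r\}$, the sum~$f_I$ of the terms $g_i'$ with $i\in I$ is square-free.
Let $F_I$ be as in~\ref{sq_it}. We expand $F_I^*\kappa$ by~\eqref{Mob_e}, applied to the
terms~$g_i'$ with $i\in I$ and the terms of $F_I-f_I$. Suppose a tuple containing a term~$h$
of $F_I-f_I$ contributes to the coefficient of~$x^2\mu$. It must involve every variable, and
$h$ is not square-free. Its weight is therefore at least $\deg(x\mu)+2=q$. By~\eqref{div_e},
the weight is~$q$ and the product of its monomials is $\pm x^2\mu$. Thus, $x^2$ divides~$h$,
and the remaining entries of the tuple are among $g_3',\ldots,g_r'$. The length of the tuple
is less than~$r$, contrary to the choice of~$g$.

The coefficients of $x^2\mu$ in $f_I^*\kappa$ and in the square-free class $F_I^*\kappa$ are
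therefore equal, and so both are zero. Taking the alternating sum over~$I$, we obtain a
contradiction with~\eqref{xmu_e}.
\end{proof}

\section{Blowups and surgery}
\label{surg_sec}

\subsection{Spheres with rational duals}
\label{dual_subs}

We call a closed submanifold $V$ of a manifold \textsf{admissible} if it is smoothly rational
and its normal bundle is either
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item a complex vector bundle~$\nu$, or
\item $\nu\oplus\R$ for a complex vector bundle~$\nu$ that has a nowhere-vanishing section over
the complement of a point of~$V$.
\end{enumerate}

\begin{prp}\label{dual_prp}
Let $X$ be a closed connected $m$-manifold and $X'$ be obtained from~$X$ by surgery on a framed
$k$-sphere~$S$ with $2\le k\le m-2$. If an admissible submanifold $V\subset X$ of
codimension~$k$ meets~$S$ transversely at a single point, then $X\sim X'$.
\end{prp}

\begin{proof}
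Let $p$ be the intersection point. Choose a tubular neighborhood of~$V$ that meets~$S$ only in
the fiber over~$p$. We first use blowups and blowdowns away from~$S$ to turn~$V$ into a sphere
with trivial normal bundle. If $k$ is even, this is done by Lemma~\ref{straight_lmm} below.

If $k$ is odd, write $\nu=\nu_0\oplus\R$ over $V-\{p\}$. The tubular neighborhood over
$V-\{p\}$ is then $\nu_0\times\R^2$. Choose an embedding of $(-1,1)\times S^1$ into~$\R^2$ that
restricts over an arc in~$S^1$ to the inclusion of $(-1,1)\times(-\epsilon,\epsilon)$. With
$U=\nu_0\times(-1,1)$, this embeds $U\times S^1$ into $X-S$ so that $V-\{p\}$ lies in one
slice. We now apply the sequence of Lemma~\ref{straight_lmm} for this~$U$, multiplied by~$S^1$.

In both cases, the modifications are supported in $X-S$ and so apply to~$X'$ as well. We obtain
$\wt X\sim X$ and $\wt X'\sim X'$ such that $\wt X'$ is the result of the surgery
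on~$S\subset\wt X$. The framed sphere~$S$ now meets a sphere $S^{m-k}$ with trivial normal
bundle transversely at one point. A regular neighborhood of their union is a punctured
$S^k\times S^{m-k}$, which the surgery turns into a disk. Thus,
$$\wt X\approx\wt X'\#\big(S^k\times S^{m-k}\big).$$
The claim follows from~\ref{sum_it} and Lemma~\ref{prod_lmm} below.
\end{proof}

\begin{lmm}\label{straight_lmm}
Let $\nu$ be a complex vector bundle of rank $c\ge1$ over a smoothly rational $d$-manifold~$V$,
$p\in V$, and $U$ be a neighborhood of $V-\{p\}$ in the total space of~$\nu$. There is a
sequence of blowups and blowdowns of the total space, supported in a compact subset of~$U$,
that turns~$V$ into a copy of~$S^d$ with trivial normal bundle.
\end{lmm}

\begin{proof}
We use three operations. Each is supported arbitrarily close to a compact subset of $V-\{p\}$
and produces a submanifold with a complex normal bundle. After each, we again denote this
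submanifold by~$V$ and identify its neighborhood with its normal bundle~$\nu$.
\begin{enumerate}[label=(\alph*),leftmargin=*]

\item\label{up_it} Let $Y\subset V-\{p\}$ be a center with normal bundle~$N$. Blow up the
ambient manifold along~$Y$, using the complex structure on $N\oplus\nu|_Y$. The proper transform
of~$V$ is $\Bl_YV$, and its normal bundle is $\pi^*\nu\otimes\cO(-E)$. Every complex line
bundle~$\lambda$ on~$V$ equals $\cO(-Y)$ for some codimension~2 center~$Y$ avoiding~$p$. We can
thus replace~$\nu$ by $\nu\otimes\lambda$ without changing~$V$.

\item\label{twist_it} Suppose $\nu=\nu_1\oplus\nu_2$ and $Y$ has codimension~2.
After~\ref{up_it}, blow up the subbundle $\bP(N\oplus\nu_1)$ of the exceptional locus
$\bP(N\oplus\nu)$. Near~$V$, this center is the total space of $\nu_1\otimes\cO(-Y)$ over~$Y$.
The manifold~$V$ is unchanged, and its normal bundle becomes
$$\big(\nu_1\otimes\cO(-Y)\big)\oplus\big(\nu_2\otimes\cO(-Y)^{\otimes2}\big).$$
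Along with~\ref{up_it}, this allows us to twist any direct summand of~$\nu$ by any line bundle.

\item\label{down_it} Suppose $V=\Bl_YV'$ for a center $Y\subset V'$ with normal bundle~$N$ and
$p\notin E$. Suppose also that $\nu=\cO(E)^{\oplus c}$. A neighborhood of $E=\bP N$ in the
ambient manifold is then the total space of $\gamma\otimes\C^{1+c}$. Let $\gamma'$ be the
tautological line bundle on~$\CP^c$. The blowups of the total spaces of
$$\gamma\otimes\C^{1+c}\lra\bP N \qquad\hbox{and}\qquad N\otimes\gamma'\lra Y\times\CP^c$$
along their zero sections are both the total space of $\gamma\otimes\gamma'$ over
$\bP N\times\CP^c$. We can thus replace the first by the second. This takes the part
$\gamma\otimes(\C\oplus0)$ of~$V$ to the copy of~$N$ over $Y\times\{[1,0,\ldots,0]\}$ and so
turns~$V$ into~$V'$. The affine coordinates on~$\CP^c$ trivialize the normal bundle of~$V'$
near~$Y$. Away from~$Y$, they agree with the canonical trivialization of $\cO(E)^{\oplus c}$.
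The normal bundle of~$V'$ is therefore trivial.

\end{enumerate}
Apply~\ref{up_it} to the zero set of a transverse section of~$\nu$ that does not vanish at~$p$.
The line spanned by this section extends over the exceptional locus, and so the new normal
bundle splits off a line bundle. Repeating this with the complementary summand, we split~$\nu$
into line bundles. We then make~$\nu$ trivial by~\ref{up_it} and~\ref{twist_it}.

The resulting~$V$ is still smoothly rational. Choose a sequence of blowups and blowdowns
from~$V$ to~$S^d$. After isotopies, its centers and exceptional loci avoid~$p$. We realize each
blowup by~\ref{up_it} followed by the twist by~$\cO(E)$, and each blowdown by the twist
by~$\cO(E)$ followed by~\ref{down_it}. The normal bundle is trivial after each such step.
\end{proof}

\begin{lmm}\label{prod_lmm}
If $a,b\ge2$, then $S^a\times S^b$ is smoothly rational. Thus, products of smoothly rational
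manifolds are smoothly rational.
\end{lmm}

\begin{proof}
Let $m=a+b$. We view $S^m$ as the one-point compactification of $\R^{m-3}\times\R\times\C$,
with coordinates $(\xi,y,z)$. Let $h_{\tau}$ be a family of functions on~$\R^{m-3}$ that starts
from $h_0=|\xi|^2$, changes only near a point of the unit sphere, and gives birth there to two
critical points of indices $a-2$ and $a-1$ with values close to~1. Let $\mathcal X_{\tau}$ be
the blowup of $S^m\times[1/2,2]$ defined as in~\eqref{Bl_e} by the $\C^2$-valued function
$$(w,z),\qquad\hbox{where}\quad w=s-h_{\tau}(\xi)+\mathrm{i}y,\quad s\in[1/2,2].$$
These manifolds form a smooth family. Each regular level of the function~$s$
on~$\mathcal X_{\tau}$ is a blowup of~$S^m$ and is thus smoothly rational.

The function $s$ has no critical points away from the exceptional locus or in the chart
$z=u'w$, where it is one of the coordinates $(\xi,y,s,u')$. In the chart $w=uz$, the
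coordinates are $(\xi,u,z)$ and
$$s=h_{\tau}(\xi)+\operatorname{Re}(uz).$$
Thus, $s$ undergoes the birth of two critical points of indices $a$ and $a+1$. Just after the
birth, let $X_0$ be a level below both and $X_1$ be a level between them. The belt sphere of
the first critical point and the attaching sphere of the second meet transversely at one point
of~$X_1$. As both are framed, $X_1\approx X_0\#(S^a\times S^b)$. Both claims now follow
from~\ref{sum_it}.
\end{proof}

\subsection{Null-homologous spheres}
\label{null_subs}

Let $X'$ be obtained from a closed $2n$-manifold~$X$ by surgery on a framed $k$-sphere with
$k<n$. The trace~$T$ of this surgery satisfies
\begin{equation}\label{trace_e}
T\simeq X\cup e^{k+1}, \qquad (T,X')~\hbox{is $n$-connected}.
\end{equation}

\begin{prp}\label{null_prp}
Let $X$ be a closed simply connected $2n$-manifold with torsion-free homology and $n\ge3$.
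Let $X'$ be obtained from~$X$ by surgery on a framed null-homologous $k$-sphere~$S$ with
$1\le k<n$. If $X'$ is stably complex, then $X\sim X'$. Furthermore, $X'$ is simply connected
with torsion-free homology.
\end{prp}

\begin{proof}
By~\eqref{trace_e}, $X'$ is simply connected and its homology is torsion-free in degrees less
than~$n$. The last claim follows by Poincar\'e duality.

Let $d=k+1\le n$ and $S'\subset X'$ be the belt sphere, of dimension $2n-d$. Since $X$ is
obtained from~$X'$ by surgery on~$S'$, it is enough to find an admissible submanifold as in
Proposition~\ref{dual_prp} for~$S'$. Let $D\subset X'$ be a normal disk to~$S'$. Its boundary is
a parallel copy of~$S$ in~$X$. By Theorem~\ref{disk_thm}, this copy bounds a map to~$X$ from an
iterated blowup~$\wt D$ of the $d$-disk. Since $d+k<2n$, we can push this map off the surgery
region. We obtain a map
$$f\colon V=\wt D\cup D\lra X'$$
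from an iterated blowup of~$S^d$ that meets~$S'$ only at the center of~$D$.

By~\ref{cx_it}, $V$ is simply connected and stably complex. The virtual bundle $f^*TX'-TV$ thus
has a stable complex structure. Let $c$ be the integer part of $(2n-d)/2$, so that $2c\ge d-1$.
Since $BU(c)\to BU$ is $(2c+1)$-connected and $2n>d$, there is a complex vector bundle~$\nu$ of
rank~$c$ on~$V$ such that
\begin{equation}\label{nu_e}
f^*TX'\approx\begin{cases}TV\oplus\nu,&\hbox{if $d$ is even};\\
TV\oplus\nu\oplus\R,&\hbox{if $d$ is odd}.\end{cases}
\end{equation}
As $V$ is simply connected, the complement of a point in~$V$ has no cohomology in degrees at
least $d-1$, with any coefficients. Since $2c\ge d-1$, $\nu$ has a nowhere-vanishing section
over this complement.

By the Hirsch-Smale theorem~\cite{Hirsch}, the bundle monomorphism $TV\to f^*TX'$ given
by~\eqref{nu_e} is homotopic to the differential of an immersion that is $C^0$-close to~$f$ and
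equals~$f$ on~$D$. This immersion meets~$S'$ only at the center of~$D$ and has normal
bundle~$\nu$ or $\nu\oplus\R$. If $d<n$, a generic such immersion is an embedding.

If $d=n$, a generic such immersion has finitely many transverse double points. We remove them
by Norman's trick~\cite{Norman}. For each double point, take a separate parallel copy of the
framed sphere~$S'$. Join the double point to the intersection of this copy with~$D$ by an arc
in~$V$ that starts on one of the two sheets. Tube the other sheet to the copy of~$S'$, using the
normal sphere bundle of~$V$ over this arc. This removes the double point and creates no new
self-intersections or intersections with~$S'$. It is an ambient connected sum with a sphere
with trivial normal bundle, and so it changes neither the manifold~$V$ nor its normal bundle.
In both cases, we obtain the required admissible submanifold.
\end{proof}

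\section{Blowups and bordism}
\label{bord_sec}

\subsection{Generators and their duals}
\label{gen_subs}

For $2\le i\le j$, let $H_{i,j}\subset\CP^i\times\CP^j$ be a smooth hypersurface of bidegree
$(1,1)$. These hypersurfaces and the complex projective spaces generate the ring~$MU_*$;
see \cite[Chapter~VII]{Stong}. For $a\ge1$, let
$$R_a=\big\{(\ell,v,z)\in\CP^{a-1}\times\C^a\times\C\colon v\in\ell,~|v|^2+|z|^2=1\big\}.$$
This is the blowup of $S^{2a+1}$ along the circle $v=0$ and an $S^3$-bundle over~$\CP^{a-1}$.
We call a nonempty product of manifolds of the forms $\CP^a$, $H_{i,j}$, and~$R_a$
\textsf{standard}.

\begin{lmm}\label{gen_lmm}
If $Z$ is a free complex and $m>0$, the group $MU_m(W(Z))$ is generated by maps from standard
manifolds with stably complex structures.
\end{lmm}

\begin{proof}
The manifold $R_a$ is stably complex by~\ref{cx_it}. Its open subset $z\ne0$ is diffeomorphic
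to $S^1\times(\CP^a-\{\mathrm{pt}\})$. Thus, $R_a$ collapses with degree $\pm1$ onto
$S^1\wedge\CP^a$. The class $tx_1$ on $S^1\times\CP^{a_1}$ is pulled back from
$S^1\wedge\CP^{a_1}$. We can therefore replace $S^1\times\CP^{a_1}$ by~$R_{a_1}$ in
Theorem~\ref{RW_thm}. It follows that the fundamental classes of standard manifolds span the
reduced homology of~$W(Z)$. By the Atiyah-Hirzebruch spectral sequence, the corresponding
bordism classes and the point generate $MU_*(W(Z))$ as an $MU_*$-module.
\end{proof}

\begin{lmm}\label{std_lmm}
A standard $2n$-manifold~$R$ is smoothly rational and has torsion-free homology. For each~$k$
with $2\le k<n$, there are pairwise transverse, closed, connected, oriented submanifolds
$V_i\subset R$ of codimension~$k$ and possibly empty centers $C_i\subset R$ of codimension
$k+1$ such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{basis_it} the Poincar\'e duals of the submanifolds~$V_i$ form a basis for $H^k(R)$;
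\item\label{adm_it} the proper transform of~$V_i$ in $\Bl_{C_i}R$ is admissible;
\item\label{two_it} if $k=2$, each $V_i$ meets some embedded 2-sphere $\Sigma_i\subset R$
transversely at one point, and $\Sigma_i\cap V_j=\emptyset$ for $j\ne i$.
\end{enumerate}
\end{lmm}

\begin{proof}
The homology of each factor has a basis of submanifolds. For~$\CP^a$, we take linear subspaces.
The variety $H_{i,j}$ is a $\CP^{j-1}$-bundle over~$\CP^i$. We take its intersections with
general products of linear subspaces of codimensions at most $i$ and $j-1$. These have complex
normal bundles and are projective bundles over projective spaces. They are thus points or
rational varieties, and the latter are smoothly rational by~\cite{AKMW}. For~$R_a$, we take the
submanifolds
$$R_j\quad\hbox{with}\quad 1\le j\le a \qquad\hbox{and}\qquad
P_j=\CP^j\times\{(0,1)\}\quad\hbox{with}\quad 0\le j\le a-1.$$
The normal bundle of~$R_j$ is complex. If we conjugate the complex structure in the
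$v$-direction, the normal bundle of~$P_j$ is $(\gamma^*)^{\oplus(a-j)}\oplus\R$.

Let $V_i$ be the products of these submanifolds that have codimension~$k$. The K\"unneth formula
gives~\ref{basis_it}. By Lemma~\ref{prod_lmm}, $R$ and all~$V_i$ are smoothly rational. If $k$
is even, the summands~$\R$ of the normal bundle pair up. Then $V_i$ is admissible, and we take
$C_i=\emptyset$.

If $k$ is odd, single out one factor~$P_j$ of~$V_i$ and pair up the other summands~$\R$. The
normal bundle of~$V_i$ is then $\nu\oplus\R$, and $\nu$ has the line bundle~$\gamma^*$ of this
factor as a summand. If $j=0$, this summand is trivial, and we take $C_i=\emptyset$. Otherwise,
we obtain~$C_i$ from~$V_i$ by replacing the factor~$P_j$ with
$\CP^{j-1}\times\{0\}\times S^1$. Rotating the coordinate~$z$ moves~$V_i$ through a copy of
$V_i\times S^1$, whose neighborhood is $\nu\times S^1$. The blowup along~$C_i$ is the product
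of~$S^1$ with operation~\ref{up_it} in the proof of Lemma~\ref{straight_lmm} for the hyperplane
$\CP^{j-1}\subset\CP^j$. It does not change~$V_i$ and replaces~$\nu$ by $\nu\otimes\gamma$,
which has a trivial summand. This establishes~\ref{adm_it}.

If $k=2$, each $V_i$ is the preimage of a hyperplane under a map from one factor to a projective
space. We take~$\Sigma_i$ to be a general line in~$\CP^a$, a general line in a general fiber of
the other projection of~$H_{i,j}$, or a general line in $P_{a-1}\subset R_a$, placed at general
points of the remaining factors. This gives~\ref{two_it}. Finally, small ambient isotopies of
the pairs $(V_i,C_i)$ make the submanifolds~$V_i$ pairwise transverse.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{pf_subs}

Let $M$ be as in the theorem and of dimension~$2n$. If $n=1$, then $M=S^2$. If $n=2$, two
blowups at points, with opposite orientations, make the intersection form of~$M$ odd and
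indefinite. It is then the form of an iterated blowup of~$S^4$. Closed simply connected
4-manifolds with isomorphic intersection forms become diffeomorphic after connected sums with
copies of $S^2\times S^2$; see~\cite{Wall4}. The claim follows from Lemma~\ref{prod_lmm}.
From now on, $n\ge3$.

Let $W=W(M)$ and $B=BU\times W$, viewed as a fibration over~$BO$ via the first factor. The
space~$B$ is free and of finite type. A \textsf{$B$-manifold} is a closed $2n$-manifold with a
complex structure on its stable normal bundle and a map to~$W$. The bordism group of
$B$-manifolds is $MU_{2n}(W)$. We use two results from surgery theory.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]

\item\label{kill_it} Let $X$ be a simply connected $B$-manifold, $1\le k<n$, and
$\beta\in\pi_{k+1}(B,X)$. Every embedded sphere representing $\partial\beta$ has a framing for
which the $B$-structure extends over the trace of the surgery, with the new cell
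representing~$\beta$. See \cite[Theorem~1.1]{WallBook} and \cite[Section~3]{Kreck}.

\item\label{Kreck_it} Two bordant $B$-manifolds whose maps to~$B$ are $n$-connected become
diffeomorphic after connected sums with some numbers of copies of $S^n\times S^n$. This is
\cite[Theorem~C]{Kreck}, applied to the normal $(n-1)$-type determined by~$B$ after such sums
have made the Euler characteristics equal.

\end{enumerate}

\textbf{Step 1.} Let $X$ be a simply connected $B$-manifold with torsion-free homology such that
$H_j(X)\to H_j(B)$ is split injective for all $j<n$. We show that $X$ is bordant to a
$B$-manifold $X_1\sim X$ whose map to~$B$ is $n$-connected.

Suppose $X\to B$ is $k$-connected with $1\le k<n$. Then,
$$\pi_{k+1}(B,X)\approx H_{k+1}(B,X)\approx
\operatorname{coker}\big(H_{k+1}(X)\lra H_{k+1}(B)\big),$$
and the boundaries of all elements of this group are null-homologous in~$X$. The group is
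finitely generated and is free if $k+1<n$. Apply~\ref{kill_it} to a basis in this case and to a
finite generating set if $k+1=n$. By Proposition~\ref{null_prp}, these surgeries preserve the
equivalence class of~$X$, its simple connectivity, and the absence of torsion.
By~\eqref{trace_e}, the map to~$B$ becomes $(k+1)$-connected. In degrees less than~$n$, the
homology changes only in degree $k+1$, where it now maps isomorphically. The claim follows by
induction on~$k$.

We apply this to~$M$, with a stably complex structure and the natural map to~$W$, and
to~$S^{2n}$, with a bounding $B$-structure. We obtain $B$-manifolds $M_1\sim M$ and
$M_0\sim S^{2n}$ with $n$-connected maps to~$B$, and $M_0$ is null-bordant.

\textbf{Step 2.} We show that $M_1\sim M_2$ for some null-bordant $B$-manifold~$M_2$ whose map
to~$B$ is $n$-connected. By Lemma~\ref{gen_lmm}, there are standard $B$-manifolds
$R^1,\ldots,R^l$ such that
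$$X=M_1\#R^1\#\ldots\#R^l$$
is null-bordant. By Lemma~\ref{std_lmm} and~\ref{sum_it}, $X\sim M_1$. We form the connected
sums away from all submanifolds provided by Lemma~\ref{std_lmm}. The homomorphism
$H_j(X)\to H_j(B)$ is onto for $j\le n$. For $0<j<n$, its kernel projects isomorphically onto
the direct sum of the groups $H_j(R^1),\ldots,H_j(R^l)$.

We kill these kernels in degrees $k=2,\ldots,n-1$, in this order. By general position, we keep
every surgery sphere disjoint from all submanifolds $V_i$ and~$C_i$ whose codimensions exceed
its dimension. At stage~$k$, we can assume that the map $X\to B$ is $k$-connected and is onto
on~$H_n$, and that $H_j(X)$ is unchanged for $k\le j<n$. Thus,
\begin{equation}\label{ker_e}
\pi_{k+1}(B,X)\approx H_{k+1}(B,X)\approx\ker\big(H_k(X)\lra H_k(B)\big).
\end{equation}
Let $V_1,\ldots,V_s$ be the codimension~$k$ submanifolds from all standard summands and
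$C_1,\ldots,C_s$ be the corresponding centers. They are disjoint from the earlier surgery
spheres and extend as cylinders across the earlier traces. Their intersection numbers with the
classes in $H_k(X)$ are therefore unchanged. By Lemma~\ref{std_lmm}\ref{basis_it}, the
group~\eqref{ker_e} has a basis dual to $V_1,\ldots,V_s$. We represent its boundary by disjoint
embedded $k$-spheres $S_1,\ldots,S_s$.

We can choose these spheres so that $S_i$ meets~$V_i$ transversely at one point and misses~$V_j$
for all $j\ne i$. If $k\ge3$, this follows from the Whitney trick
\cite[Theorem~6.6]{Milnor}. The ambient manifold is simply connected, and all submanifolds
involved are connected and have dimension and codimension at least~3, so that generic Whitney
disks miss the other submanifolds. If $k=2$, we take~$S_i$ to be the sphere~$\Sigma_i$ of
Lemma~\ref{std_lmm}\ref{two_it}, tubed to a suitable 2-sphere in~$M_1$ along an arc that misses
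all~$V_j$.

Now apply~\ref{kill_it} to $S_1,\ldots,S_s$, one at a time. The submanifolds $V_i$ and~$C_i$ are
unaffected by the surgeries on the other spheres, and $C_i$ is disjoint from~$S_i$. Blow
up~$C_i$ in the manifolds before and after the surgery on~$S_i$. By
Lemma~\ref{std_lmm}\ref{adm_it} and Proposition~\ref{dual_prp}, the two results are equivalent.
Thus, none of these surgeries changes the equivalence class of~$X$. Since the classes~$[S_i]$
form a basis for~\eqref{ker_e}, the assumptions for stage $k+1$ follow from~\eqref{trace_e}.
After stage $n-1$, we obtain the required manifold~$M_2$.

\textbf{Step 3.} The $B$-manifolds $M_0$ and $M_2$ are both null-bordant and have $n$-connected
maps to~$B$. By~\ref{Kreck_it}, Lemma~\ref{prod_lmm}, and~\ref{sum_it}, $M_2\sim M_0$. Thus,
$$M\sim M_1\sim M_2\sim M_0\sim S^{2n},$$
which completes the proof of Theorem~\ref{main_thm}.\qed

\end{document}
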